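\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\var}{\operatorname{var}}
\DeclareMathOperator*{\elim}{ess\,lim}
\def\ep{\varepsilon}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\F{\mathcal{F}}
\def\I{\mathcal{I}}
\def\1{\mathbf{1}}
\def\s{\sigma}
\def\Si{\Sigma}
\def\tZ{\widetilde Z}
\def\tz{\widetilde z}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Moments and almost sure limits of curvatures]{Moments and almost sure limits of Lipschitz-Killing curvatures for homogeneous random fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rataj, Winter and Z\"ahle found the asymptotics of the expected Lipschitz-Killing curvatures of the $\ep$-parallel sets of a homogeneous random fractal. We extend their theorem to joint moments of every order $q>0$, with formulas for the limits. In general each order has its own scaling exponent, and a factor $|\ln\ep|^{(1-q)/2}$ appears. For $q\le1$ no new hypothesis is needed. Under a uniform curvature bound we also obtain an almost sure counterpart: the curvatures normalized by the parallel volume have deterministic logarithmic averages, and in the non-lattice case they converge in distribution.
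\end{abstract}

\maketitle

\section{Introduction}

Fractal curvatures describe a compact set $F\subset\R^d$ through the total Lipschitz-Killing curvatures $C_k(F(\ep))$ of its parallel sets as $\ep\to0$. They were introduced for self-similar sets in \cite{Wi08}; the case $k=d$ is the Minkowski content. For random recursive constructions, rescaled limits exist both almost surely and in the mean \cite{Ga00,Za11}.

In a homogeneous random fractal \cite{Ha92}, a single random iterated function system (IFS) serves a whole construction step. Here the known limit theorems concern the first moment. The case $k=d$ is treated in \cite{Za20}. Rataj, Winter and Z\"ahle \cite[Theorem 3.2]{RWZ23} proved, under regularity and curvature conditions, that $\ep^{D-k}\E C_k(F(\ep))$ has an essential or averaged limit for every $k$. They later extended this to code tree fractals \cite{RWZ25}. These mean values say little about a typical realization, whose dimension is in general smaller than $D$. Moreover, Troscheit \cite{Tr23} showed that, apart from a degenerate case, the upper Minkowski content and the upper average Minkowski content are almost surely infinite.

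We determine the asymptotics of all moments of positive order, and we give a normalization under which almost sure limits do exist. Let $r_1,\dots,r_N$ be the ratios of the random IFS, put $M(\alpha):=\sum_ir_i^\alpha$, and define $D_q$ by
\begin{equation}\label{Dq}
\E M(D_q)^q=1\quad(q>0),\qquad \E\ln M(D_0)=0 .
\end{equation}
Then $D=D_1$, and $D_0$ is the almost sure dimension. By Jensen's inequality, $D_q$ is strictly increasing in $q$ unless $M(D)=1$ a.s. The following is a special case of Theorems \ref{main} and \ref{typical}. The terms used are recalled in Section \ref{sec:results}.

\begin{thm}\label{intro}
Let $F\subset\R^d$ be a non-lattice homogeneous random fractal satisfying the Uniform Strong Open Set Condition, with $\P(M(D)\ne1)>0$. Let $k\in\{0,\dots,d\}$. If $k\le d-2$, assume the regularity condition and the curvature bound of \cite[Theorem 1.1]{RWZ23}.
\begin{itemize}
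\item[(a)] Let $q>0$. Put $\ell_q:=0$ if $r_1=\dots=r_N$ a.s., and $\ell_q:=(q-1)/2$ otherwise. Then
$$\elim_{\ep\to0}\ \ep^{q(D_q-k)}\,|\ln\ep|^{\ell_q}\ \E|C_k(F(\ep))|^q$$
exists and is finite. It is positive for $k=d$.
\item[(b)] If $d\le3$ or $k\ge d-1$, then $\ep^{d-k}C_k(F(\ep))/C_d(F(\ep))$ converges in distribution to a bounded random variable $V_k$ as $\ep\to0$ outside a null set, and
$$\lim_{\delta\to0}\frac1{|\ln\delta|}\int_\delta^1\frac{\ep^{d-k}C_k(F(\ep))}{C_d(F(\ep))}\,\frac{d\ep}\ep=\E V_k\qquad\text{almost surely.}$$
\end{itemize}
\end{thm}

Theorem \ref{main} contains \cite[Theorem 3.2]{RWZ23} as the linear case of $q=1$. It holds for all $q\le1$ under slightly weaker hypotheses than those used there. As a by-product, two results proved in \cite{Tr23} for equal ratios extend to unequal ones, see Remark \ref{rem:content}.

The geometric decomposition and the idea of counting boundary codes come from \cite{Wi08,Za20,RWZ23}. The probabilistic part is different, since the $q$-th moment satisfies no one-dimensional renewal equation with an integrable forcing term in general. We combine a telescoping identity with a local limit theorem for fixed environment. The telescoping and the form of our constant are modelled on Goldie's implicit renewal theory \cite{Go91}; see also \cite{BDZ16}. For the almost sure result we show that $C_k(F(\ep))$ is typically produced by the construction steps near the maximum of a random walk minus a parabola. This resembles Golosov's localization \cite{Gol84}. The environment near the maximum is given by Tanaka's construction \cite{Ta89}, and we identify it by an entropy argument going back to Csisz\'ar \cite{Cs84}.

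Section \ref{sec:curv} collects facts on curvature measures, and Section \ref{sec:results} contains the model and the results. The proofs are in Sections \ref{sec:mom} and \ref{sec:as}. Section \ref{sec:ex} treats random gaskets. The local limit theorem is proved in the Appendix.

\section{Curvature measures of parallel sets}\label{sec:curv}

We refer to \cite[Section 2]{RWZ23} for the following facts and for measurability. Let $K\subset\R^d$ be nonempty and compact, with diameter $|K|$, distance function $d_K$ and parallel sets $K(r):=\{d_K\le r\}$. Let $J_K(x)$ be the distance from $x$ to the convex hull of its nearest points in $K$. A radius $r>0$ is \emph{regular} for $K$ if $J_K>0$ on $\{d_K=r\}$. For $d\le3$ almost all radii are regular \cite{Fu85}.

For regular $r$, the closure of $K(r)^c$ equals $\{d_K\ge r\}$ and has positive reach. Its Federer curvature measures, multiplied by $(-1)^{d-1-k}$, define $C_k(K(r),\cdot)$ for $k\le d-1$. For arbitrary $r$, the measure $C_{d-1}(K(r),\cdot)$ is half the surface measure on $\partial K(r)$, and $C_d(K(r),\cdot)$ is Lebesgue measure on $K(r)$. These measures are motion invariant, homogeneous of degree $k$ and locally determined. For $k<d$ they are concentrated on $\partial K(r)$. We write $C_k^{\var}$ for the variation measures. By \cite[Theorem 4.1]{Za11}, for each $\varrho>\sqrt2$ all radii $r\ge\varrho|K|$ are regular and satisfy
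\begin{equation}\label{large}
C_k^{\var}(K(r),\R^d)\le c(\varrho,d)\,r^k .
\end{equation}

The total masses are denoted by $C_k(K(r))$, with two conventions. For $k\le d-2$ we put $C_k(K(r)):=0$ if $r$ is not regular. For $C_{d-1}(K(r))$ we take half the right derivative of $C_d(K(r))$, which changes its value for at most countably many $r$ \cite{RW10}. We need a version of \cite[Theorem 6.1]{RWZ23} in which the set also varies, in the Hausdorff metric.

\begin{lem}\label{cont}
The map $(r',K')\mapsto C_k(K'(r'))$ is continuous at $(r,K)$ for all $r>0$ if $k=d$, for all but countably many $r$ if $k=d-1$, and for all regular $r$ if $k\le d-2$.
\end{lem}

\begin{proof}
For $k=d$, use the continuity of $r\mapsto C_d(K(r))$ and the inclusions $K(r'-\epsilon)\subset K'(r')\subset K(r'+\epsilon)$, where $\epsilon$ is the Hausdorff distance. By the Kneser property \cite{St76}, $x\mapsto C_d(K'(x^{1/d}))$ is concave. One-sided derivatives of convergent concave functions converge along sequences tending to a differentiability point of the limit. This settles $k=d-1$.

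Let $r$ be regular. Limits of nearest points are nearest points, so $J_K(x)$ is lower semicontinuous in $(x,K)$. By compactness, $J_{K'}\ge c>0$ on $\{d_{K'}=r'\}$ for all $(r',K')$ near $(r,K)$. The sets $\{d_{K'}\ge r'\}$ then have reach at least $c$, by \cite[Lemma 6.3]{RWZ23}. They converge to $\{d_K\ge r\}$, since this set is the closure of $\{d_K>r\}$. Federer's continuity theorem \cite[Theorem 5.9]{Fe59} gives the claim.
\end{proof}

\section{Homogeneous random fractals and statement of the results}\label{sec:results}

Let $\P_0$ be the law of a random IFS $(f_1,\dots,f_N)$ of $N\ge2$ similarities with ratios $r_i\in[r_{\min},r_{\max}]\subset(0,1)$. We assume that, for some fixed nonempty bounded open set $O$, the sets $f_i(O)$ are a.s.\ disjoint subsets of $O$. Their union is denoted by $f(O)$. Comparing volumes gives $N\le r_{\min}^{-d}$, and the support $\Omega_0$ of $\P_0$ is compact.

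Let $\P$ be the product measure on $\Omega:=\Omega_0^{\Z}$, let $\theta$ be the left shift, and let $\F_n$ be generated by $\omega_1,\dots,\omega_n$. For a random element $U$ put $U^{(n)}:=U\circ\theta^n$. Write $\omega_n=(f^n_1,\dots,f^n_{N^n})$, and let $\Si_n$ be the set of words $\s=\s_1\dots\s_n$ with $1\le\s_j\le N^j$. The map $f_\s:=f^1_{\s_1}\circ\dots\circ f^n_{\s_n}$ has ratio $r_\s$, and we put $t_\s:=|\ln r_\s|$. Thus $t_i\in[a,b]$, where $a:=|\ln r_{\max}|$ and $b:=|\ln r_{\min}|$. The \emph{homogeneous random fractal} and its pieces are
$$F:=\bigcap_{n\ge1}\bigcup_{\s\in\Si_n}f_\s(\overline O),\qquad F_\s:=f_\s(F^{(n)})\quad(\s\in\Si_n).$$
The set $F$ depends continuously on $\omega$. We always assume the \emph{Uniform Strong Open Set Condition}, which adds the requirement $\P(F\cap O\neq\emptyset)>0$.

In \cite{RWZ23} a constant $R>\sqrt2|O|$ is fixed. After a dilation we may take $R=1$. For $0<r<1$ let $\Si(r)$ consist of the words with $r_\s\le r$ whose proper prefixes all have ratio greater than $r$. Then $\sharp\Si(r)\le Cr^{-d}$. The set of \emph{boundary codes} is
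$$\Si_b(r):=\{\s\in\Si(r):F_\s(r)\cap(f(O)^c)(r)\ne\emptyset\}.$$

Fix a set of orders $\I\subset\{0,\dots,d\}$ with $d\in\I$. With $\max\emptyset:=0$, put
$$\Gamma(r):=1+\max_{\substack{k\in\I,\ k\le d-2\\ \s\in\Si_b(r)}}r^{-k}C_k^{\var}\Big(F(r),\ \partial F_\s(r)\cap\partial\!\!\bigcup_{\s'\in\Si(r)\setminus\{\s\}}\!\!F_{\s'}(r)\Big).$$
For $1\le p<\infty$, \emph{condition} $(H_p)$ consists of the following:
\begin{itemize}
\item[(i)] if $\min\I\le d-2$, then a.s.\ almost all radii are regular for $F$;
\item[(ii)] after removal of a null set of radii, $\{\Gamma(r):r_0\le r<1\}$ is uniformly integrable for every $r_0>0$;
\item[(iii)] there is a constant $C$ with $\E[\Gamma(r)^p\mid\sharp\Si_b(r)]\le C$ a.s., for almost all $r<1$.
\end{itemize}
The hypotheses of \cite[Theorem 3.2]{RWZ23} imply $(H_1)$; there an integrable essential supremum is required in place of (ii). For $p>1$, (ii) follows from (iii).

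\emph{Condition} $(H_\infty)$ requires two things if $\min\I\le d-2$. First, for every $\omega\in\Omega$ almost all radii are regular for $F(\omega)$; this is automatic for $d\le3$. Second, for a constant $C$, almost surely
\begin{equation}\label{cb}
C_k^{\var}(F(r),F_\s(r))\le Cr^k\quad\text{for a.a.\ }r<1\text{ and all }\s\in\Si(r),\ k\in\I .
\end{equation}
By \cite[Proposition 5.2]{RWZ23}, \eqref{cb} is equivalent to the curvature bound of \cite[Theorem 1.1]{RWZ23}. Together with (i) it implies $(H_p)$ for all finite $p$. For $\I\subset\{d-1,d\}$ all these conditions hold automatically.

We collect the curvatures in the vector-valued processes
\begin{equation}\label{Zdef}
Z(t):=\1_{[0,\infty)}(t)\big(e^{kt}C_k(F(e^{-t}))\big)_{k\in\I},\qquad z(t):=Z(t)-\sum_{i=1}^NZ^{(1)}(t-t_i).
\end{equation}
For $q\ge0$ put $\tZ(t):=e^{-D_qt}Z(t)$, $\tz(t):=e^{-D_qt}z(t)$, and
$$\eta_q:=-\E\big[M(D_q)^q(\ln M)'(D_q)\big],\qquad v_q:=\E\big[M(D_q)^q(\ln M)''(D_q)\big].$$

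Let $H$ be the smallest closed subgroup of $\R$ that a.s.\ contains all $t_i$. The fractal is \emph{non-lattice} if $H=\R$. Let $G\subset H$ be the smallest closed subgroup that a.s.\ contains all differences $t_i-t_j$. Note that $v_q>0$ if $G\ne\{0\}$. We call $F$
\begin{itemize}
\item \emph{equicontractive} if $G=\{0\}$,
\item \emph{balanced} if $G\neq\{0\}$ and $M(D)=1$ a.s.,
\item \emph{generic} otherwise.
\end{itemize}
Put $\ell_q:=(q-1)/2$ in the generic case and $\ell_q:=0$ in the other two.

Let $m_{x+G}$ be Lebesgue measure if $G=\R$, $h$ times counting measure on $x+G$ if $G=h\Z$ with $h>0$, and the unit mass at $x$ if $G=\{0\}$. Define $m_{x+H}$ in the same way. We write $\lambda(g)$ for $\int g\,d\lambda$.

A function $\Phi:\R^\I\to\R$ is \emph{admissible of degree} $q>0$ if it is positively homogeneous of degree $q$ and H\"older continuous with exponent $\bar q:=\min(q,1)$ on the unit ball. Examples are $|x_k|^q$, $\max(\pm x_k,0)^q$ and all monomials of degree $q$. For a measure $\lambda$ on $\R$ we set
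\begin{equation}\label{Psi}
\Psi(\lambda):=\E\big[\Phi(\lambda(\tZ))-\Phi(\lambda(\tZ-\tz))\big],\qquad\psi(y):=\Psi(m_{y+G}).
\end{equation}
Lemma \ref{lem:Psi} shows that this is well defined where we use it. The two terms need not be integrable separately. If $G\ne\{0\}$, let $\bar\psi(x)$ be the mean of $\psi$ over the compact set $(x+H)/G$. Finally, put
$$c_\Phi(x):=\begin{cases}
\dfrac1{\eta_q}\,m_{x+H}(\psi)&\text{if $F$ is equicontractive},\\[3mm]
\Phi\Big(\dfrac1{\eta_q}\,m_{x+H}(\E\tz)\Big)&\text{if $F$ is balanced},\\[3mm]
\dfrac1{\eta_q\sqrt q}\Big(\dfrac{\eta_q}{2\pi v_q}\Big)^{(q-1)/2}\,\bar\psi(x)&\text{if $F$ is generic}.
\end{cases}$$
In the non-lattice case this is a constant $c_\Phi$.

\begin{thm}\label{main}
Let $q>0$. Assume $(H_1)$ if $q\le1$, and $(H_p)$ for some $p>q$ if $q>1$. Let $\Phi$ be admissible of degree $q$, and put $E_\Phi(t):=t^{\ell_q}e^{-qD_qt}\,\E\Phi(Z(t))$.
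\begin{itemize}
\item[(I)] If $F$ is non-lattice, then $\elim_{t\to\infty}E_\Phi(t)=c_\Phi$.
\item[(II)] If $H=c_0\Z$, then $\lim_{n\to\infty}E_\Phi(x+nc_0)=c_\Phi(x)$ for almost all $x$.
\item[(III)] As $u\to\infty$, $u^{-1}\int_0^uE_\Phi(t)\,dt$ converges to $c_\Phi$, respectively to the mean of $c_\Phi(x)$ over a period.
\end{itemize}
All these limits are finite. They are positive for $\Phi(x)=|x_d|^q$.
\end{thm}

\begin{rem}
For $q=1$ and $\Phi(x)=x_k$, all three formulas give $\eta_1^{-1}m_{x+H}(\E\tz_k)$. In the non-lattice case this is the expression $\eta^{-1}\int_0^1r^{D-k-1}R_{k,1}(r)\,dr$ of \cite{RWZ23}. As for the mean, the limit belonging to an order $k<d$ may vanish, for instance if $F$ is a cube.
\end{rem}

The second theorem corresponds to $q=0$. It concerns
$$V(t):=\frac{Z(t)}{Z_d(t)}=\Big(\frac{\ep^{d-k}C_k(F(\ep))}{C_d(F(\ep))}\Big)_{k\in\I},\qquad\ep=e^{-t}.$$
Put $S_n(\alpha):=\ln\sum_{\s\in\Si_n}r_\s^\alpha$. This is a random walk with bounded increments $X_n(\alpha):=\ln M^{(n-1)}(\alpha)$.

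\begin{thm}\label{typical}
Assume $(H_\infty)$. There is a deterministic probability measure $\Lambda$ on $\R^\I$, with compact support, for which {\rm(a)} and {\rm(b)} hold.
\begin{itemize}
\item[(a)] Almost surely, $u^{-1}\int_0^u\phi(V(t))\,dt\to\int\phi\,d\Lambda$ as $u\to\infty$, for every continuous $\phi:\R^\I\to\R$.
\item[(b)] If $F$ is non-lattice, the law of $V(t)$ converges weakly to $\Lambda$ as $t\to\infty$ outside a null set.
\item[(c)] If $F$ is generic, then $\ln Z_d(t)-D_0t-S_{\lfloor t/\eta_0\rfloor}(D_0)$ is a.s.\ $O(t^{0.35})$. After division by $t^{1/3}$ it converges in distribution to
$$\max_{y\in\R}\Big(\gamma B_y-\frac{\eta_0^3}{2v_0}\,y^2\Big),$$
where $\gamma^2:=\E(\ln M(D_0))^2>0$ and $B$ is a two-sided Brownian motion.
\end{itemize}
\end{thm}

\begin{rem}\label{rem:content}
Part (c) needs no curvature hypothesis, since one may take $\I=\{d\}$. It shows that $\ln C_d(F(\ep))$ has Gaussian fluctuations of order $|\ln\ep|^{1/2}$. So in the generic case the normalization in (a) and (b) has to be random.

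Further, a.s.\ $S_n(D_0)\le-\sqrt n$ infinitely often, and $\max_{j\le n}S_j(D_0)\ge n^{0.4}$ for all large $n$. Hence for generic $F$ the $D_0$-dimensional lower Minkowski content is a.s.\ zero, and the lower average Minkowski content is a.s.\ infinite. In \cite{Tr23} these two facts are proved in the equicontractive case.
\end{rem}

\section{Proof of the moment asymptotics}\label{sec:mom}

We fix $q$ and write $s:=D_q$, $\eta:=\eta_q$, $v:=v_q$ and $S_n:=S_n(s)$. The letters $c,C$ denote positive constants that may change from line to line. Let $\tau_n:=t_{1\dots1}$, where the word has $n$ letters. Then $\tau_n$ is a random walk, and $t_\s\in\tau_n+G$ for all $\s\in\Si_n$. Define $\F_n$-measurable probability measures and their rescaled means by
$$\lambda^\alpha_{n,t}(g):=e^{-S_n(\alpha)}\sum_{\s\in\Si_n}r_\s^\alpha\,g(t-t_\s),\qquad\xi^\alpha_{n,t}:=\frac{t+S_n'(\alpha)}{\sqrt n}.$$
We omit $\alpha$ when $\alpha=s$. Iterating \eqref{Zdef} gives the finite sums
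\begin{equation}\label{expand}
Z(t)=\sum_{n\ge0}\sum_{\s\in\Si_n}z^{(n)}(t-t_\s),\qquad\tZ(t)=\sum_{n\ge0}e^{S_n}\lambda_{n,t}(\tz^{(n)}).
\end{equation}

For $\s\in\Si(r)$ the sets $f_\s(O)$ are disjoint, lie in $F(r)$ and have volume at least $cr^d$. Every word with $t-b\le t_\s\le t$ is a prefix of a word of $\Si(e^{-t})$, and each word has at most $1+b/a$ such prefixes. Hence, for $t>0$,
\begin{equation}\label{lower}
Z_d(t)\ge c\,\sharp\Si(e^{-t})\ge cZ^\circ(t),\qquad Z^\circ(t):=\sharp\{\s:t-b\le t_\s\le t\}.
\end{equation}

\subsection{Estimates for $z$}
The first two lemmas adapt \cite[Lemmas 4.3 and 4.4]{RWZ23}. They also hold for $q=0$.

\begin{lem}\label{count}
There are $\delta>0$, $p_0>q$, $l_0\in\N$, $\vartheta<1$ and $\F_{2+jl_0}$-measurable random variables $Y_j\ge0$, with $Y_0\ge1$ and $\E Y_j^{p_0}\le C\vartheta^j$, such that $Y:=\sum_{j\ge0}Y_j\in L^{p_0}$ a.s.\ satisfies
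$$\sharp\Si_b(e^{-t})+\sharp\Si_b^{(1)}(e^{-t})\le CYe^{(s-2\delta)t}\quad\text{for all }t>0.$$
\end{lem}

\begin{proof}
Call $w\in\Si_{l_0}$ \emph{inner} if $f_w(\overline O)$ has distance at least $\kappa$ from $O^c$. As $\P(F\cap O\ne\emptyset)>0$, we can choose $l_0$ and $\kappa>0$ so that inner words exist with positive probability. Let $M_*(\alpha)$ be the sum of $r_w^\alpha$ over the other words of $\Si_{l_0}$. Then $M_*(s)\le e^{S_{l_0}}$, with strict inequality on an event of positive probability. So $\E M_*(s)^q<1$ if $q>0$, and $\E\ln M_*(s)<0$ if $q=0$. In both cases $\vartheta:=\E M_*(\alpha)^{p_0}<1$ for some $p_0>q$ and some $\alpha=s-2\delta\in(0,s)$.

Let $\s\in\Si_b(r)$, and divide its letters after the first into blocks of length $l_0$. Suppose that the block following a prefix $\rho$ is inner for $\theta^{|\rho|}\omega$. Then $F_\s$ has distance at least $\kappa r_\rho$ from $f(O)^c$, and so $\kappa r_\rho\le2r$.

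Among the prefixes of $\s$ with length in $1+l_0\N_0$, let $\rho$ now be the shortest with $\kappa r_\rho\le2r$, or the longest if there is none. Then $\rho$ has no inner block, and $cr\le r_\rho\le Cr$. Each such $\rho$ arises from boundedly many $\s$. Summing $r_\rho^\alpha$ over the words without inner blocks gives
$$r^\alpha\,\sharp\Si_b(r)\le C\sum_{j\ge0}\Pi_j,\qquad\Pi_j:=\prod_{0\le i<j}M_*^{(1+il_0)}(\alpha).$$
Take $Y_j:=\Pi_j+\Pi_j^{(1)}$.
\end{proof}

\begin{lem}\label{geom}
Put $\beta(t):=\sharp\Si_b(e^{-t})\,\Gamma(e^{-t})$ for $t>0$ and $\beta(t):=1$ for $t\le0$. Under {\rm(i)}, for almost all $(\omega,t)$,
\begin{equation}\label{zbeta}
|z(t)|\le C\Big(\beta(t)+\sum_{i=1}^N\beta^{(1)}(t-t_i)\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $r=e^{-t}$. For $k\le d-2$ we may assume that $r$ is regular for $F$ and all $F_\s$. We first show that
\begin{equation}\label{strip}
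C_k^{\var}\big(F(r),(f(O)^c)(r)\big)\le Cr^k\beta(t).
\end{equation}
For $t\le0$ this follows from \eqref{large}. For $t>0$ the left side is at most $\sum_{\s\in\Si_b(r)}C_k^{\var}(F(r),F_\s(r))$. If $k\ge d-1$, each summand is at most $C_k(F_\s(r),\R^d)\le Cr^k$. If $k\le d-2$, split $F_\s(r)$ into the part covered by the other sets $F_{\s'}(r)$, $\s'\in\Si(r)$, and the rest. The first part contributes at most $r^k\Gamma(r)$, because the measure is concentrated on $\partial F(r)$. The second contributes at most $Cr^k$, by locality and \eqref{large}. This proves \eqref{strip}.

Let $t>0$. The complement of $(f(O)^c)(r)$ is the disjoint union of the open sets $\{x:d(x,f_i(O)^c)>r\}$, and $F(r)$ coincides with $F_i(r)$ in the $i$-th of them. Hence
$$\Big|C_k(F(r))-\sum_iC_k(F_i(r))\Big|\le Cr^k\beta(t)+\sum_iC_k^{\var}\big(F_i(r),(f_i(O)^c)(r)\big).$$
By scaling and \eqref{strip} for $F^{(1)}$, the $i$-th term on the right is at most $Cr^k\beta^{(1)}(t-t_i)$. The indicator in \eqref{Zdef} removes the terms $C_k(F_i(r))$ with $t<t_i$. These obey the same bound by \eqref{large}.
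\end{proof}

By Lemma \ref{cont} and Fubini's theorem, there is a Borel set $T_1\supset(-\infty,0)$ of full measure, with $0\notin T_1$, such that for each positive $t\in T_1$ the following hold: $z$ is a.s.\ continuous at $t$, \eqref{zbeta} holds a.s., and $e^{-t}$ is not an exceptional radius in our hypotheses. Put
$$T:=\{t:\text{ a.s., }t-t_\s\in T_1\text{ for all }n\ge0\text{ and }\s\in\Si_n\}\subset T_1.$$
Then $T$ has full measure. By independence of the steps, $t\in T$ implies that a.s.\ all $t-t_\s$ lie in $T$. For the rest of this section $q>0$, and \emph{limits in $t$ are taken along $T$ if $H=\R$, and along a fixed coset $x+H\subset T$ otherwise}. Put $e_\delta(u):=e^{-\delta u}\1_{[0,\infty)}(u)$.

\begin{lem}\label{norm}
There is a norm $\|\cdot\|$ on random variables, with $\|U\|_q\le C\|U\|$, in which $u\mapsto\tz(u)$ is continuous on $T$ and $\|\tz(u)\|\le Ce_\delta(u)$ for $u\in T$. For $q\le1$ it is $\|U\|=\E[Y^{q-1}|U|]$. For $q>1$ it is the $L^{p_1}$-norm for some $p_1>q$.
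\end{lem}

\begin{proof}
Put $\alpha:=s-2\delta$. Let $q>1$, and choose $q<p_1<p_2:=\min(p,p_0)$. By (iii) and Lemma \ref{count}, $\|\beta(u)\|_{p_2}\le Ce^{\alpha u}$ for $u\in T\cap[-b,\infty)$. Conditioning on $\F_1$ in the shifted terms of \eqref{zbeta} gives the same bound for $z(u)$. Almost sure continuity and Vitali's theorem give continuity in $L^{p_1}$.

Let $q\le1$. H\"older's inequality gives $\E|U|^q\le\|U\|^q(\E Y^q)^{1-q}$. Write $n_u:=\sharp\Si_b(e^{-u})$. Lemma \ref{count} gives $Y^{q-1}n_u\le Ce^{(1-q)\alpha u}n_u^q$. So (iii) implies
$$\|\beta(u)\|\le Ce^{(1-q)\alpha u}\,\E n_u^q\le Ce^{\alpha u}.$$
The shifted terms are estimated in the same way, conditionally on $\F_1$. By (ii), the variables $\beta(u)$, and hence the $z(u)$, are uniformly integrable for $u$ in a bounded subset of $T$. This gives continuity in $L^1$, which suffices because $Y\ge1$.
\end{proof}

\subsection{A nonlinear renewal identity}
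Let $\mathcal M$ be the set of measures $\lambda$ carried by $T$ with $|\lambda|_*:=\sup_u\lambda([u,u+1])<\infty$.

\begin{lem}\label{lem:Psi}
If $\P(M(D)\neq1)>0$, then $\Psi$ is well defined on $\mathcal M$ and vaguely continuous on each set $\{\lambda\in\mathcal M:|\lambda|_*\le K\}$. Moreover,
\begin{equation}\label{Psibound}
|\Psi(\lambda)|\le C|\lambda|_*^{q-\bar q}\,\lambda(e_\delta)^{\bar q}.
\end{equation}
For every equicontractive $F$, the function $\psi$ is well defined and continuous on $T$, and $|\psi(y)|\le C(1+|y|)^qe_\delta(y)^{\bar q}$.
\end{lem}

\begin{proof}
Put $A:=\lambda(\tz)$ and $B:=\lambda(\tZ)$. By Lemma \ref{norm}, $\|\lambda(|\tz|)\|\le C\lambda(e_\delta)\le C|\lambda|_*$. By \eqref{expand},
$$B=\sum_{j\ge0}e^{S_j}\lambda_j(\tz^{(j)}),\qquad\lambda_j:=\int\lambda_{j,t}\,\lambda(dt).$$
Here $\lambda_j$ is $\F_j$-measurable, lies a.s.\ in $\mathcal M$, and has $|\lambda_j|_*\le|\lambda|_*$. Let $0<q'<q$. Conditioning on $\F_j$ shows that the $j$-th term, even with $|\tz|$ in place of $\tz$, has $L^{q'}$-(quasi)norm at most $C|\lambda|_*\|M(s)\|_{q'}^j$. As $M(s)$ is not constant, $\|M(s)\|_{q'}<\|M(s)\|_q=1$. So the series converges absolutely a.s., and $\|B\|_{q'}\le C|\lambda|_*$.

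Admissibility gives
\begin{equation}\label{maj}
|\Phi(B)-\Phi(B-A)|\le C\big(|A|^q+|B|^{q-\bar q}|A|^{\bar q}\big).
\end{equation}
This proves \eqref{Psibound} for $q\le1$. For $q>1$ use H\"older's inequality with $\|A\|_{p_1}$ and $q':=(q-1)p_1/(p_1-1)<q$.

Suppose that $\lambda^i\to\lambda$ vaguely within $\{|\cdot|_*\le K\}\subset\mathcal M$. On $T$, the function $\tz$ is continuous and exponentially decaying, with values in a Banach space. Therefore $\lambda^i(\tz)\to A$ in $\|\cdot\|$. The same applies to $\lambda^i_j\to\lambda_j$, conditionally on $\F_j$. By the geometric bound above, $\lambda^i(\tZ)\to B$ in $L^{q'}$ for all $q'<q$. So the integrands in \eqref{Psi} converge in probability, and their majorants \eqref{maj} converge in $L^1$. Hence $\Psi(\lambda^i)\to\Psi(\lambda)$.

For the last assertion only the case $M(s)=1$ a.s.\ remains. If $\lambda$ is the unit mass at $y\ge0$, the series for $B$ has at most $1+y/a$ nonzero terms, and the same argument applies.
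\end{proof}

Let $\Q$ be the product measure on $\Omega$ with marginals $M(s)^q\,\P_0$. It is a probability measure by \eqref{Dq}.

\begin{lem}\label{identity}
If $F$ is equicontractive or generic, then for $t\in T$,
$$\E\Phi(\tZ(t))=\sum_{0\le n\le t/a}\E_\Q\Psi(\lambda_{n,t}).$$
\end{lem}

\begin{proof}
Put $U_n:=e^{-st}\sum_{\s\in\Si_n}Z^{(n)}(t-t_\s)=e^{S_n}\lambda_{n,t}(\tZ^{(n)})$. Then $U_0=\tZ(t)$, and $U_n=0$ for $n>t/a$. By \eqref{Zdef}, $U_{n+1}=e^{S_n}\lambda_{n,t}(\tZ^{(n)}-\tz^{(n)})$. Homogeneity of $\Phi$ and independence give
$$\E[\Phi(U_n)-\Phi(U_{n+1})\mid\F_n]=e^{qS_n}\Psi(\lambda_{n,t}).$$
Since $e^{qS_n}$ is the density of $\Q$ on $\F_n$, summing over $n$ proves the claim.
\end{proof}

The next lemma is proved in the Appendix. It also holds for $q=0$, where $\Q=\P$. Let $\varphi$ be the centred normal density with variance $v$.

\begin{lem}\label{llt}
Let $G\neq\{0\}$.
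\begin{itemize}
\item[(a)] For $\alpha$ in a compact interval, $n\ge1$ and all $t,u$, we have $S_n''(\alpha)\ge cS_n''(s)$ and
$$\lambda^\alpha_{n,t}([u,u+1])\le C(1+S_n''(s))^{-1/2}\exp\big(-|\xi^\alpha_{n,t}-u/\sqrt n|\big).$$
\item[(b)] $\Q$-a.s., for every sequence $\alpha_n\to s$ and every $g\in C_c(\R)$,
$$\sup_t\big|\sqrt n\,\lambda^{\alpha_n}_{n,t}(g)-\varphi(\xi^{\alpha_n}_{n,t})\,m_{t-\tau_n+G}(g)\big|\to0 .$$
\end{itemize}
\end{lem}

Under $\Q$, the walks $S_n'(s)$ and $S_n''(s)$ have bounded increments with means $-\eta$ and $v$. By Hoeffding's inequality, all moments of $n/(1+S_n''(s))$ and of $\exp(|S_n'(s)+\eta n|/\sqrt n)$ are bounded in $n$. So if $G\ne\{0\}$, part (a) gives, for each $p'<\infty$, large $t$ and $t/(2b)\le n\le t/a$,
\begin{equation}\label{tails}
\big\||\lambda_{n,t}|_*\big\|_{L^{p'}(\Q)}\le\frac C{\sqrt t},\qquad\|\lambda_{n,t}(e_\delta)\|_{L^{p'}(\Q)}\le\frac C{\sqrt t}\,e^{-c|t-\eta n|/\sqrt t}.
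\end{equation}
For $n<t/(2b)$ we simply have $\lambda_{n,t}(e_\delta)\le e^{-\delta t/2}$.

\subsection{The balanced case}

\begin{prop}\label{balanced}
Let $F$ be balanced, assume $(H_1)$, and put $\zeta(t):=\eta^{-1}m_{t+H}(\E\tz)$. Then $\E|\tZ(t)-\zeta(t)|\to0$, and a.s.\ $u^{-1}\int_0^u|\tZ(t)-\zeta(t)|\,dt\to0$.
\end{prop}

\begin{proof}
Here $s=D$, $S_n=0$ and $\Q=\P$, and we use Lemma \ref{norm} with $q=1$. Call a process \emph{negligible} if it tends to zero in both stated senses. For a process $y$ that depends on $(\omega_n)_{n\ge1}$ and vanishes on $(-\infty,-1]$, put
$$\mathcal Ry(t):=\sum_{n\ge0}\lambda_{n,t}(y^{(n)})-\eta^{-1}m_{t+H}(\E y).$$
We must show that $\mathcal R\tz$ is negligible. Suppose that $\E|y|$ is continuous and exponentially decaying on $T$. The key renewal theorem \cite[Chapter XI]{Fe71} and Birkhoff's theorem then give
$$\limsup_{t}\E|\mathcal Ry(t)|\le Cm_{x+H}(\E|y|),\qquad\limsup_{u\to\infty}\frac1u\int_0^u|\mathcal Ry|\le C\int\E|y|\quad\text{a.s.}$$
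By approximation it suffices to treat $y(u)=g(u)U$, with $g\in C_c((-1,\infty))$ and $U$ bounded.

Put $w_n:=n^{-1/2}\varphi(\xi_{n,t})$ for $t/(2b)\le n\le2t/a$, and $w_n:=0$ otherwise. The increments of $-S_n'(s)$ lie in $[a,b]$. Hence $\sum_nw_n\le C$ and $\sum_n|w_{n+1}-w_n|\le Ct^{-1/2}$, and only $O(K\sqrt t)$ indices have $|\xi_{n,t}|\le K$. Apply Lemma \ref{llt}(b) to these indices and Lemma \ref{llt}(a) to the others. Letting $K\to\infty$ gives
$$\sum_n\lambda_{n,t}(g)U^{(n)}=\sum_nw_n\,m_{t-\tau_n+G}(g)\,U^{(n)}+o(1)\quad\text{a.s.}$$
The error is bounded, since $t_i\ge a$ implies $\sum_n\lambda_{n,t}(|g|)\le C$.

The function $u\mapsto m_{u+G}(g)$ is a uniform limit of linear combinations of characters of $\R/G$. Its mean over $(t+H)/G$ is $m_{t+H}(g)$. So it remains to show, for each character $\chi$, that
\begin{equation}\label{neg}
\sum_nw_n\chi(\tau_n)U^{(n)}-\eta^{-1}\bar U
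\end{equation}
is negligible, where $\bar U:=\E U$ if $\chi=1$ on $H$, and $\bar U:=0$ otherwise.

A fixed point $U'$ of the $L^2$-isometry $U\mapsto\chi(\tau_1)U^{(1)}$ satisfies $\E[U'|\F_n]=\chi(\tau_n)\E U'$. So it is constant, and it is zero unless $\chi=1$ on $H$. By the mean ergodic theorem,
$$A_l:=\frac1l\sum_{0\le j<l}\chi(\tau_j)U^{(j)}\to\bar U\quad\text{in }L^2.$$
Replacing $U$ by $A_l$ changes the sum in \eqref{neg} by $O(lt^{-1/2})$. Replacing $A_l$ by $\bar U$ changes it by at most $\sum_nw_n|A_l-\bar U|^{(n)}$. The expectation of this quantity is at most $C\E|A_l-\bar U|$, by independence. Its upper Ces\`aro mean a.s.\ obeys the same bound, by Birkhoff's theorem and $\int w_n\,dt\le1$. Thus
$$\sum_nw_n\chi(\tau_n)U^{(n)}-\bar U\sum_nw_n$$
is negligible. For $\chi=1$ and $U=-X_1'(s)$, the first sum is a Riemann sum tending to $\int\varphi=1$, and $\bar U=\eta$. So $\sum_nw_n-\eta^{-1}$ is negligible, and hence so is \eqref{neg}.
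\end{proof}

\subsection{Proof of Theorem \ref{main}}
Note that $E_\Phi(t)=t^{\ell_q}\E\Phi(\tZ(t))$. We prove (I) and (II) together.

\emph{Equicontractive case.} Lemma \ref{identity} reads $\E\Phi(\tZ(t))=\sum_n\E_\Q\psi(t-\tau_n)$. Extend $\psi$ from $T$ to $\R$ by upper limits. By Lemma \ref{lem:Psi} the extension is a.e.\ continuous and decays exponentially, so it is directly Riemann integrable. Since $\E_\Q\tau_1=\eta$, the key renewal theorem gives the claim.

\emph{Balanced case.} For $q\le1$ the claim follows from Proposition \ref{balanced}. For $q>1$ we use in addition that $\|\tZ(t)\|_{p_1}\le C\sum_n\|\lambda_{n,t}(e_\delta)\|_{p_1}\le C$, by \eqref{expand}, Lemma \ref{norm} and \eqref{tails}.

\emph{Generic case.} In Lemma \ref{identity} the terms with $n<t/(2b)$ are exponentially small. For the others, \eqref{Psibound} and \eqref{tails} give
\begin{equation}\label{dom}
\|\Psi(\lambda_{n,t})\|_{L^2(\Q)}\le Ct^{-q/2}e^{-c|t-\eta n|/\sqrt t}.
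\end{equation}
So the indices outside $J:=\{n:|t-\eta n|\le K\sqrt{t/\eta}\}$ contribute $O(e^{-cK})$ to $E_\Phi(t)$.

Choose $n$ uniformly from $J$, independently of $\omega$, which has law $\Q$. By the central limit theorem, $\xi_{n,t}$ converges in law to a variable $\xi^K$. It is the sum of a uniform variable on $[-K,K]$ and an independent, possibly degenerate, normal variable whose law does not depend on $K$.

Let $g$ be bounded and Lipschitz, and let $\chi$ be a nontrivial character of the compact group $H/G$. Since $\sharp J\to\infty$ and $|\xi_{n+1,t}-\xi_{n,t}|\le Ct^{-1/2}$,
\begin{align*}
\E_\Q[g(\xi_{n,t})\chi(\tau_n)]&=\E_\Q[g(\xi_{n,t})\chi(\tau_{n+1})]+o(1)\\
&=\E_\Q\chi(\tau_1)\ \E_\Q[g(\xi_{n,t})\chi(\tau_n)]+o(1).
\end{align*}
By the definition of $H$ we have $\E_\Q\chi(\tau_1)\ne1$, so the left side tends to zero. Thus $(\xi_{n,t},t-\tau_n+G)$ converges in law to $(\xi^K,y)$, where $y$ is uniform on $(x+H)/G$ and independent of $\xi^K$.

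By Lemma \ref{llt}, $\sqrt n\lambda_{n,t}$ converges in law, in the vague topology, to $\varphi(\xi^K)m_{y+G}$. Also $|\sqrt n\lambda_{n,t}|_*\le C$ with probability tending to one. All these measures, including the limit, are a.s.\ carried by $T$. The continuity in Lemma \ref{lem:Psi} and the uniform integrability given by \eqref{dom} yield
$$\E_\Q\big[n^{q/2}\Psi(\lambda_{n,t})\big]\to\E\varphi(\xi^K)^q\ \bar\psi(x).$$
Since $\sharp J\sim2K\eta^{-1}\sqrt{t/\eta}$, and $n\sim t/\eta$ on $J$, it follows that
$$t^{(q-1)/2}\sum_{n\in J}\E_\Q\Psi(\lambda_{n,t})\to\eta^{(q-3)/2}\ 2K\,\E\varphi(\xi^K)^q\ \bar\psi(x).$$
As $K\to\infty$, we have $2K\,\E\varphi(\xi^K)^q\to\int\varphi^q=q^{-1/2}(2\pi v)^{(1-q)/2}$. This proves (I) and (II).

In all three cases the estimates show that $E_\Phi$ is bounded on $T\cap[1,\infty)$ and integrable on $(0,1)$. So (III) follows by dominated convergence.

To prove positivity, note that $Z^\circ$ from \eqref{lower} satisfies the second equation of \eqref{Zdef} with $z^\circ=\1_{[0,b]}$. Lemma \ref{norm} holds for $z^\circ$ once $b$ is removed from $T_1$. Nothing else about $Z$ was used after that lemma, so the limit formulas hold for $Z^\circ$ and $\Phi=|\cdot|^q$. We have $Z^\circ\ge z^\circ\ge0$. Moreover, $[0,b]$ meets every coset of $H$, and every coset of $G$ if $G\ne\{0\}$. So the limit for $Z^\circ$ is positive in each case, and \eqref{lower} completes the proof. \qed

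\section{Proof of the almost sure results}\label{sec:as}

We now take $q=0$ and assume $(H_\infty)$. We extend $S_n$ and $\tau_n$ to two-sided walks that vanish at $n=0$. By \eqref{cb} and \eqref{lower}, $|V(t)|\le C$ for almost all $(\omega,t)$. So (a) and (b) of Theorem \ref{typical} both assert weak convergence of the law of $V(t)$, in the following two \emph{regimes}:
\begin{itemize}
\item[(A)] $\omega$ is fixed outside a null set, $t$ is uniform on $[0,u]$, and $u\to\infty$;
\item[(B)] $H=\R$, $\omega$ has law $\P$, and $t\to\infty$ in $T$.
\end{itemize}
By Lemmas \ref{count} and \ref{geom}, in both regimes the values of $z$ occurring in \eqref{expand} a.s.\ satisfy
\begin{equation}\label{zas}
|z(u)|\le CYe^{(s-2\delta)u}\qquad\text{and}\qquad|z(u)|\le Ce^{du}.
\end{equation}
We may therefore replace $z(u)$ by its projection onto the ball of radius $Ce^{du}$. Then $z$ is locally bounded on $\R\times\Omega$. By Lemma \ref{cont}, for \emph{every} $\omega$ it is jointly continuous at $(u,\omega)$ for almost all $u$.

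If $F$ is balanced, then $\tZ_d\ge c$ by \eqref{lower}, since $\sum_{\s\in\Si(r)}r_\s^s=1$. Proposition \ref{balanced} then gives the theorem. The measure $\Lambda$ is the distribution of the constant or periodic function $\zeta/\zeta_d$.

In the other two cases we construct random scalars $\mathcal N_t>0$ with $Z_d(t)\ge c\mathcal N_t$ for large $t$, and approximations $Z^l(t)$, with two properties in each regime:
\begin{itemize}
\item[(P1)] for each $l$, the law of $Z^l(t)$ converges to a deterministic law that does not depend on the regime;
\item[(P2)] for each $\epsilon>0$, $\lim_{l\to\infty}\limsup\operatorname{Prob}\big(|Z(t)/\mathcal N_t-Z^l(t)|>\epsilon\big)=0$.
\end{itemize}
The limits in (P1) then form a Cauchy sequence in the Prokhorov metric, and the law of $Z(t)/\mathcal N_t$ converges to their limit. Dividing by the coordinate of order $d$ proves (a) and (b).

\subsection{The equicontractive case}
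Put $n_t:=\max\{n:\tau_n\le t\}$ and $\mathcal N_t:=e^{st+S_{n_t}}$. The pair $(t-\tau_{n_t},\theta^{n_t}\omega)$ moves under the special flow over $\theta$ with roof function $\tau_1$. This flow is ergodic for $\nu:=\eta^{-1}\1\{0\le x<\tau_1\}\,dx\,d\P$. Let $Z^l(t)$ be the value at this pair of
$$\Xi^l(x,\omega):=\sum_{i=-l}^0e^{S_i}\tz^{(i)}(x-\tau_i).$$
By \eqref{expand} and \eqref{zas}, for $n_t\ge l$,
$$|Z(t)/\mathcal N_t-Z^l(t)|\le C\Delta_l(\theta^{n_t}\omega),\qquad\Delta_l:=\sum_{i<-l}e^{S_i-\delta a|i|}Y^{(i)}.$$
Almost surely $S_i=o(|i|)$ and $\ln Y^{(i)}=o(|i|)$, so $\Delta_l\to0$. In regime (A), Birkhoff's theorem now gives (P1) and (P2). The limit in (P1) is the law of $\Xi^l$ under $\nu$.

In regime (B), the law of $\theta^{n_t}\omega$ has density $\sum_{n\ge0}\1\{0\le t+\tau_{-n}<\tau_1\}\le1+b/a$ with respect to $\P$. This gives (P2). For bounded continuous $\phi$ and $t>bl$ we have $\E\phi(Z^l(t))=\sum_{n\ge0}\E g(t-\tau_n)$, where
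$$g(u):=\E\big[\phi(\Xi^l(u-\tau_l,\theta^l\omega))\,\1\{\tau_l\le u<\tau_{l+1}\}\big].$$
The function $g$ is bounded, compactly supported and a.e.\ continuous. The key renewal theorem gives the limit $\eta^{-1}\int g=\int\phi(\Xi^l)\,d\nu$, which is (P1).

\subsection{The dominant construction step}
From now on $F$ is generic. Let $h$ be the span of $G$, with $h:=1$ if $G=\R$. For large $t\in h\N$ put
$$I_t:=\{n:|n-t/\eta|\le t^{0.68}\},\qquad\pi_t(n):=\frac{\eta(\eta n-t)^2}{2vt},\qquad W_n:=S_n-\pi_t(n).$$
Divide $I_t$ into \emph{blocks} of between $t^{1/4}$ and $2t^{1/4}$ consecutive integers. On each block let $\bar\pi_t$ be the value of $\pi_t$ at the left end. The slope of $\pi_t$ on $I_t$ is $O(t^{-0.32})$, so $\bar\pi_t-\pi_t\to0$ uniformly.

Let $n_t$ be the least maximizer of $S_n-\bar\pi_t(n)$ on $I_t$. Let $\mathcal E_t$ be the event that $n_t$ has distance at least $t^{0.2}$ from both ends of its block, and that
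\begin{equation}\label{loc}
W_n\le W_{n_t}-|n-n_t|^{2/5}\quad\text{for all }n\in I_t\text{ with }|n-n_t|\ge t^{0.02}.
\end{equation}
For general $t$ we use the objects belonging to $h\lfloor t/h\rfloor$. Put $n_0:=\lfloor t/\eta\rfloor$ and $\mathcal B(y):=\gamma B_y-\eta^3y^2/(2v)$.

\begin{lem}\label{lem:loc}
$\P(\mathcal E_t)\to1$, and $t^{-1/3}(\max_{I_t}W_n-S_{n_0})$ converges in law to $\max\mathcal B$.
\end{lem}

\begin{proof}
Let $\epsilon:=1/2000$. The process $\mathcal B$ has an a.s.\ unique maximizer $y^*$, the law of $y^*$ is absolutely continuous, and
\begin{equation}\label{env}
\inf_{y\ne y^*}\frac{\mathcal B(y^*)-\mathcal B(y)}{|y-y^*|^{1/2+\epsilon}}>0\quad\text{a.s.}
\end{equation}
Indeed, the parabola dominates for large $|y|$. On compact intervals the law of $\mathcal B$ is equivalent to that of $\gamma B$, whose maximizer is unique and arcsine distributed. Seen from the maximum, the two sides of a Brownian path are scaled meanders \cite{De84}. The law of the meander is absolutely continuous with respect to that of the three-dimensional Bessel process \cite{Im84}. That process exceeds $y^{1/2+\epsilon}$ for small $y$, by the Dvoretzky--Erd\H os test.

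By the strong approximation theorem \cite{KMT76}, for each $t$ there is a coupling such that, with probability tending to one,
$$W_n-S_{n_0}=t^{1/3}\mathcal B\big((n-n_0)t^{-2/3}\big)+O(\ln t)\quad\text{on }I_t.$$
Put $\hat n:=n_0+y^*t^{2/3}$ and $\hat W:=S_{n_0}+t^{1/3}\mathcal B(y^*)$. By L\'evy's modulus of continuity and \eqref{env}, with probability tending to one,
$$W_{n_t}\ge\hat W-C\ln t,\qquad W_n\le\hat W-t^{-\epsilon}|n-\hat n|^{1/2}+C\ln t\quad(n\in I_t).$$
These inequalities give the convergence in law. They also imply $|n_t-\hat n|\le t^{0.01}$, and then \eqref{loc}. In any bounded interval, the set of $y$ for which $n_0+yt^{2/3}$ is within $2t^{0.2}$ of a block end has measure $O(t^{-0.05})$. So $y^*$ avoids this set with probability tending to one.
\end{proof}

Call a string $(\omega_1,\dots,\omega_j)$ \emph{rising} if $S_1,\dots,S_{j-1}\le0<S_j$, and \emph{falling} if $S_1,\dots,S_{j-1}<S_j\le0$. These are first ladder excursions of the walk and of its time reversal. Since the walk oscillates, the restrictions $\rho^+$ and $\rho^-$ of $\sum_{j\ge1}\P_0^{\otimes j}$ to rising and to falling strings are probability measures. Let $\hat\P$ be the law on $\Omega$ obtained as follows. Working outwards from the origin, fill the positions $i\le0$ with $\rho^+$-strings and the positions $i\ge1$ with $\rho^-$-strings, all independent.

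\begin{lem}\label{lem:tv}
The total variation distance between the law of $(\omega_{n_t+i})_{|i|\le t^{0.03}}$ under $\P$ and that of $(\omega_i)_{|i|\le t^{0.03}}$ under $\hat\P$ tends to zero.
\end{lem}

\begin{proof}
An index $n$ is the least maximizer of $S$ on its block $[j,j']$ exactly when $(\omega_{j+1},\dots,\omega_n)$ is a concatenation of rising strings and $(\omega_{n+1},\dots,\omega_{j'})$ is a concatenation of falling strings. These decompositions are unique. Let $A=A(n,K,K')$ be the event that $n_t=n$ and that the numbers of strings are $K$ and $K'$.

The net change of $S$ along a string is bounded. So on $\mathcal E_t$, \eqref{loc} at the block ends forces $K,K'\ge ct^{0.08}$. There are at most $t^2$ triples $(n,K,K')$. After discarding events of total probability $o(1)$, we may thus assume $K,K'\ge ct^{0.08}$ and $\P(A)\ge t^{-3}$.

Given $A$, the $K+K'$ strings have a density with respect to $(\rho^+)^{\otimes K}\otimes(\rho^-)^{\otimes K'}$. It is the product of three factors: $1/\P(A)$, the indicator that the two total lengths are $n-j$ and $j'-n$, and the conditional probability, given the strings, that $n_t$ lies in this block. The last factor depends only on $S_n-S_j$ and $S_{j'}-S_n$. So the density is at most $t^3$, and it is invariant under permutations of the rising strings and of the falling strings.

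Form at least $ct^{0.05}$ disjoint groups, each containing $\lceil t^{0.03}\rceil+1$ strings of either kind. Let the first group consist of the strings nearest to $n$. All groups have the same conditional law. Relative entropy with respect to a product measure is superadditive, and its total here is at most $3\ln t$. So the first group has relative entropy at most $Ct^{-0.05}\ln t$. Pinsker's inequality and averaging over the events $A$ finish the proof.
\end{proof}

\begin{lem}\label{lem:sum}
$\sum_{i\in\Z}e^{S_i}Y^{(i)}<\infty$ holds $\hat\P$-a.s.
\end{lem}

\begin{proof}
By the law of large numbers, eventually $S_i\le-cj$ throughout the $j$-th string on either side of the origin. String lengths have tails of order $n^{-1/2}$ \cite[Chapter XII]{Fe71}, so the $j$-th string eventually has length at most $j^3$. Hence $S_i\le-c|i|^{1/4}$ for large $|i|$.

Next, the law of $(\omega_i)_{|i|\le n}$ under $\hat\P$ has density at most $Cn^6$ with respect to $\P$. Indeed, the $n$ positions next to the origin on the left consist of complete strings and the last $l\le n$ entries of one more string. For given $l$, the complete strings contribute a factor at most one to the density. The incomplete string contributes at most
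$$\sum_{j\ge0}\P(S_1,\dots,S_j\le0,\ S_j\ge-Cl)\le C(1+l)^2.$$
This bound holds because, from any point of $[-Cl,0]$, the walk becomes positive within $C(1+l)^2$ steps with probability at least $c$. Summing over $l$ gives $Cn^3$. The right side is treated in the same way after time reversal.

We may assume $p_0\le1$ in Lemma \ref{count}. Then
$$\hat\E(Y^{(i)})^{p_0}\le C\sum_j(2+|i|+jl_0)^6\vartheta^j\le C(1+|i|)^6.$$
By the Borel--Cantelli lemma, $Y^{(i)}$ is finite and grows at most polynomially in $|i|$, $\hat\P$-a.s.
\end{proof}

\subsection{The contribution of one step}
Let $L_n:=\min_{|\alpha-s|\le\delta}(\alpha t+S_n(\alpha))$, and let $\alpha_n$ be the least minimizer. The $n$-th term in the first sum of \eqref{expand} equals
\begin{equation}\label{term}
e^{L_n}\int e^{-\alpha_nu}z^{(n)}(u)\,\lambda^{\alpha_n}_{n,t}(du).
\end{equation}
By \eqref{zas}, the integrand is bounded by $CY^{(n)}e_\delta(u)$.

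\begin{lem}\label{saddle}
Almost surely the following hold for all large $t$.
\begin{itemize}
\item[(a)] For $n\in I_t$, we have $\xi^{\alpha_n}_{n,t}=0$ and $\alpha_n=s+O(t^{-0.32})$.
\item[(b)] For $n,n'\in I_t$, we have $L_n-L_{n'}=W_n-W_{n'}+O(t^{-0.09}|n-n'|^{2/5})$.
\item[(c)] $L_{n_0}=st+S_{n_0}+O(\ln^2t)$, and $L_n\le L_{n_0}-ct^{0.36}$ for $n\le t/a$, $n\notin I_t$.
\item[(d)] For $n\le2t/a$, we have $Y^{(n)}\le t^C$ and $\sum_{j>t^{0.02}}Y_j^{(n)}\le1$.
\end{itemize}
\end{lem}

\begin{proof}
Part (d) follows from Lemma \ref{count} and the Borel--Cantelli lemma. Together with Hoeffding's inequality, the latter also gives the following, a.s.\ for large $t$. Over any interval of $l$ indices in $[1,2t/a]$, the sums of $X_j(s)$, of $X_j'(s)+\eta$ and of $X_j''(s)-v$ are at most $\sqrt l\ln t$ in absolute value.

Let $n\in I_t$. Then $S_n''\ge ct$ on $[s-\delta,s+\delta]$ and $t+S_n'(s)=O(t^{0.68})$, which proves (a). For $n=n_0$ we have $t+S_n'(s)=O(\sqrt t\ln t)$, which gives the first part of (c).

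Taylor expansion of the equation $t+S_n'(\alpha_n)=0$ at $s$ yields
$$\alpha_n-s=y_n+O(t^{-1/2}\ln t),\qquad y_n:=\frac{\eta(\eta n-t)}{vt}.$$
By minimality, $X_{n+1}(\alpha_{n+1})\le L_{n+1}-L_n\le X_{n+1}(\alpha_n)$. Also $\pi_t(n+1)-\pi_t(n)=\eta y_n+O(1/t)$. Therefore
$$L_{n+1}-L_n=W_{n+1}-W_n+y_n\big(X'_{n+1}(s)+\eta\big)+O(t^{-1/2}\ln t).$$
The sequence $y_n$ is monotone and $O(t^{-0.32})$. Summation by parts bounds the error in (b) by
$$C\big(t^{-0.32}|n-n'|^{1/2}+t^{-1/2}|n-n'|\big)\ln t.$$
Since $|n-n'|\le2t^{0.68}$, this proves (b).

For $n\notin I_t$, insert $\alpha=s+\kappa(\eta n-t)/t$ with a small constant $\kappa>0$. This gives
$$L_n\le st+S_n-c\frac{(n-n_0)^2}t\le st+S_{n_0}+|n-n_0|^{1/2}\ln t-c\frac{(n-n_0)^2}t.$$
The last term dominates because $|n-n_0|\ge ct^{0.68}$, and (c) follows.
\end{proof}

\subsection{Proof of Theorem \ref{typical} in the generic case}
For $n\in I_t$, Lemmas \ref{llt} and \ref{saddle}(a) give $|\lambda^{\alpha_n}_{n,t}|_*\le Ct^{-1/2}$ and $\lambda^{\alpha_n}_{n,t}([0,b])\ge ct^{-1/2}$. For the second bound, note that a discrete $G$ has span at most $b-a$. So \eqref{lower} implies
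\begin{equation}\label{Zlow}
Z_d(t)\ge ct^{-1/2}e^{L_n}\qquad(n\in I_t).
\end{equation}
For $k=d$ the bounds \eqref{zas} hold without exceptional radii. Combining \eqref{Zlow} with \eqref{term} and Lemma \ref{saddle}, we get a.s.
$$\ln Z_d(t)=\max_{I_t}L_n+O(\ln t)=st+\max_{I_t}W_n+O(t^{0.19}).$$
The Hoeffding bounds above give $\max_{I_t}W_n-S_{n_0}=O(t^{0.34}\ln t)$. With Lemma \ref{lem:loc} this proves (c).

Put $\mathcal N_t:=e^{L_{n_t}}(2\pi vn_t)^{-1/2}$, so that $Z_d(t)\ge c\mathcal N_t$ by \eqref{Zlow}. Choose continuous functions $g_l$ with $\1_{[0,l]}\le g_l\le\1_{[-1,l+1]}$. Let $\mathcal N_tZ^l(t)$ be the sum of the terms \eqref{term} with $|n-n_t|\le l$, with $z$ replaced by $g_lz$.

On $\mathcal E_t$, the terms \eqref{term} with $|n-n_t|>t^{0.02}$ add up to $o(\mathcal N_t)$, by \eqref{loc} and Lemma \ref{saddle}. For $|n-n_t|\le t^{0.02}$, the same lemma gives
\begin{equation}\label{near}
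L_n-L_{n_t}=S_n-S_{n_t}+o(1).
\end{equation}
Hence, on $\mathcal E_t$, we have $|Z(t)/\mathcal N_t-Z^l(t)|\le C\Delta_l(t)+o(1)$, where now
$$\Delta_l(t):=\sum_{|i|\le t^{0.02}}e^{S_{n_t+i}-S_{n_t}}\big(\1\{|i|>l\}+e^{-\delta l}\big)\sum_{j\le t^{0.02}}Y_j^{(n_t+i)}.$$
We claim that in both regimes:
\begin{itemize}
\item[(1)] $\operatorname{Prob}(\mathcal E_t)\to1$, and $\lim_l\limsup\operatorname{Prob}(\Delta_l(t)>\epsilon)=0$ for each $\epsilon>0$;
\item[(2)] $(t-\tau_{n_t}+G,\theta^{n_t}\omega)$ converges in law to $(x,\hat\omega)$, where $x$ is uniform on $\R/G$ and $\hat\omega$ is independent of $x$ with law $\hat\P$.
\end{itemize}

Under $\P$, and for any $H$, both (1) and the convergence of $\theta^{n_t}\omega$ follow from Lemmas \ref{lem:loc}--\ref{lem:sum}. Here we use that $\Delta_l(t)$ depends only on the coordinates within distance $t^{0.03}$ of $n_t$.

For regime (A), let $U_j$ be the indicator of $\mathcal E_t$, the indicator of $\{\Delta_l(t)>\epsilon\}$, or a continuous cylinder function of $\theta^{n_t}\omega$, taken at $t=jh$. It depends only on the $\omega_n$ with $|n-t/\eta|\le2t^{0.68}$. So $J^{-1}\sum_{j\le J}(U_j-\E U_j)$ has variance $O(J^{-0.32})$. It tends to zero a.s.\ along fourth powers $J$, and hence along all $J$ by boundedness. Countably many such sequences suffice to give (1) and the convergence of $\theta^{n_t}\omega$. Since $n_t$ is constant on each interval $[jh,(j+1)h)$, the first coordinate in (2) is uniform on each such interval. This proves (2).

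In regime (B) it remains to treat the first coordinate in (2) when $G=h\Z$. On $\mathcal E_t\cap\theta^{-1}\mathcal E_t$ put $n':=n_t(\theta\omega)+1$. Maximality for $\theta\omega$ gives $W_{n'}\ge W_{n_t}-o(1)$, so $|n'-n_t|<t^{0.02}$ by \eqref{loc}. Each of the two indices is the least maximizer of $S$ within distance $t^{0.2}$ of itself. Hence $n'=n_t$.

Let $\chi$ be a nontrivial character of $\R/G$, let $g$ be a bounded cylinder function, and put $U:=\chi(\tau_{n_t})g(\theta^{n_t}\omega)$. We have just shown that $U=\chi(\tau_1)U^{(1)}$ with probability tending to one. For large $t$ the two factors are independent, so $\E U=\E\chi(\tau_1)\,\E U+o(1)$. As $H=\R$, we have $\E\chi(\tau_1)\ne1$. Thus $\E U\to0$, and (2) follows.

Claim (1) gives (P2). To prove (P1), consider for $n=n_t+i$, $|i|\le l$, the finite measures
$$\mathcal N_t^{-1}e^{L_n}g_l(u)e^{-\alpha_nu}\lambda^{\alpha_n}_{n,t}(du).$$
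By (2), \eqref{near} and Lemmas \ref{llt}(b) and \ref{saddle}(a), they converge in law, jointly with $\theta^{n_t}\omega$, to
$$e^{S_i(\hat\omega)}g_l(u)e^{-su}\,m_{x-\tau_i(\hat\omega)+G}(du).$$
For finite measures $\nu$ on $[-1,l+1]$, the map $(\omega,\nu)\mapsto\int z(u,\omega)\,\nu(du)$ is continuous at each pair such that $z$ is jointly continuous at $(u,\omega)$ for $\nu$-almost all $u$. The limit pairs have this property for every $\hat\omega$ and almost all $x$. The continuous mapping theorem gives (P1), and the proof is complete. \qed

\section{Examples}\label{sec:ex}

Let $\triangle\subset\R^2$ be an equilateral triangle. Let $\mathbf g=(g_1,g_2,g_3)$ and $\mathbf h=(h_1,\dots,h_6)$ be the IFS of homotheties that generate the Sierpi\'nski gaskets in $\triangle$ with ratios $1/2$ and $1/3$. Put
$$\mathbf k:=(g_1\circ h_1,\dots,g_1\circ h_6,g_2,g_3).$$
Let $\P_0$ be any law on these three systems, and let $O$ be the interior of $\triangle$. Then $\partial\triangle\subset F\subset\triangle$. So the sets $F_\s(r)$, $\s\in\Si(r)$, are convex, and each meets boundedly many others. As in \cite[Example 5.3]{RWZ23}, this gives \eqref{cb}. Hence $(H_\infty)$ holds for $\I=\{0,1,2\}$.

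The number $1-C_0(F(\ep))$ counts the removed triangles with inradius greater than $\ep$. For small $\ep$ it is comparable to $\sharp\Si(\ep)$, and hence to $\ep^{-2}C_2(F(\ep))$. So the limits in Theorem \ref{main} are also positive for $\Phi(x)=|x_0|^q$. The asymptotic relations below are meant as essential limits.

\begin{ex}
Suppose that exactly $\mathbf g$ and $\mathbf h$ have positive probability. This is the random gasket of \cite[Example 5.3]{RWZ23}. It is equicontractive and non-lattice, so for every $q>0$ the Euler characteristic satisfies
$$\E|C_0(F(\ep))|^q\sim c_q\,\ep^{-qD_q},\qquad c_q\in(0,\infty).$$
The coordinate $V_0(t)$ has jumps of size at least $c$, separated by gaps $\ln2$ or $\ln3$, and it is uniformly Lipschitz between them. So $\Lambda$ is not a point mass, and the averaging in Theorem \ref{typical}(a) cannot be omitted.
\end{ex}

\begin{ex}
Suppose that $\mathbf k$ also has positive probability, however small. Then $G=(\ln3)\Z$ and $H=\R$. The fractal is generic, since $\mathbf g$ and $\mathbf h$ have different similarity dimensions. Now
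$$\E|C_0(F(\ep))|^q\sim c_q\,\ep^{-qD_q}\,|\ln\ep|^{(1-q)/2},\qquad c_q\in(0,\infty).$$
As $D_2>D_1$, the variance of the Euler characteristic is asymptotic to $c_2\,\ep^{-2D_2}|\ln\ep|^{-1/2}$. It exceeds the squared mean by a power of $\ep^{-1}$.
\end{ex}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{llt}]
Fix $\omega$. Then $\lambda^\alpha_{n,t}$ is the law of $t$ minus a sum of $n$ independent steps. The $j$-th step equals $t^j_i:=t_i^{(j-1)}$ with probability $p^j_i:=\exp(-\alpha t_i^j-X_j(\alpha))\ge c$. Its variance is
$$X_j''(\alpha)=\tfrac12\sum_{i,i'}p_i^jp_{i'}^j(t_i^j-t_{i'}^j)^2,$$
which is comparable to $X_j''(s)$.

(a) The steps are bounded, so the Berry--Esseen inequality gives $|\lambda^\alpha_{n,t}|_*\le C(1+S_n''(s))^{-1/2}$. Further,
$$\lambda^\alpha_{n,t}(du)=\exp\big(y(t-u)+S_n(\alpha+y)-S_n(\alpha)\big)\,\lambda^{\alpha+y}_{n,t}(du).$$
For $y=\pm n^{-1/2}$ the exponent is at most $y(t-u+S_n'(\alpha))+C$. Choosing the appropriate sign proves (a).

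(b) We follow the classical Fourier argument, cf.\ \cite[Chapter 10]{Br68}. Let $\phi_n^\alpha$ be the characteristic function of the centred sum. Then
$$|\phi_n^\alpha(y)|^2\le\exp\Big(-c\sum_{j\le n}\sum_{i,i'}\big(1-\cos(y(t^j_i-t^j_{i'}))\big)\Big).$$
The inner sum is uniformly Lipschitz in $y$. Its $\Q$-mean is positive unless $y$ lies in $G^\perp:=\{y:yG\subset2\pi\Z\}$. By the strong law of large numbers, the following hold $\Q$-a.s.\ for large $n$, uniformly for $\alpha$ near $s$. We have $|\phi^\alpha_n(y)|\le e^{-cny^2}$ near $y=0$, and $\phi^\alpha_n$ is exponentially small on each compact set disjoint from $G^\perp$. Since $S_n''(\alpha_n)/n\to v$, Taylor's formula gives $\phi_n^{\alpha_n}(y/\sqrt n)\to e^{-vy^2/2}$.

If $G=h\Z$, the claim follows by Fourier inversion on $[-\pi/h,\pi/h]$ and dominated convergence. If $G=\R$, Fourier inversion gives it, uniformly in $t$, for continuous integrable $g$ with compactly supported Fourier transform. Every real $g\in C_c(\R)$ lies between two such functions whose integrals are arbitrarily close. This completes the proof.
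\end{proof}

\end{document}
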